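\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}

\begin{document}

\title{A Short Proof of Oohama's Bounds for Distributed Source Coding of Correlated Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the system in which $L$ encoders separately compress the components of $Y^L=AX^K+N^L$ and a decoder estimates the Gaussian vector $X^K$. Oohama gave explicit inner and outer bounds of its rate distortion region under a constraint on the error covariance matrix. We give a short proof of his theorem in full generality. The converse comes from one matrix inequality, which bounds the error of a decoder that also sees the source through an auxiliary Gaussian channel and is proved by completing a square. At zero signal-to-noise ratio this inequality is the distortion constraint of the outer bound. Its integral over the signal-to-noise ratio yields all the rate constraints. We use no entropy power inequality, no inequality between entropy and Fisher information, and no single-letterization. We also give short proofs of Oohama's conditions for the two bounds to match.
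\end{abstract}

\section{Introduction}

In distributed source coding, correlated data are compressed at terminals that cannot communicate with each other, and one decoder receives all the messages. Slepian and Wolf \cite{sw} solved the lossless problem. For lossy reconstruction the standard coding theorem is that of Berger \cite{bt} and Tung \cite{syt}, and the main difficulty lies in the converse. When the terminals see noisy versions of one scalar Gaussian source, we have the quadratic Gaussian CEO problem \cite{vb}. Its rate region was found by Oohama \cite{oh4} and by Prabhakaran {\it et al.} \cite{ptr} using the entropy power inequality.

This paper concerns the extension in which $L$ terminals see noisy linear combinations of $K$ correlated Gaussian sources. The main theorem of Oohama \cite[Theorem 3]{oh} gives inner and outer bounds for this system under a distortion matrix criterion. The bounds in \cite{oh} for the other criteria, and for the direct multiterminal problem, are deduced from it.

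Two kinds of proof of such outer bounds are known. The original one rotates the source and estimates the conditional entropy of each coordinate by two conditional entropy power inequalities. The later proofs of Wang and Chen \cite{wc}, Ekrem and Ulukus \cite{eu}, and U\u{g}ur {\it et al.} \cite{uaz} treat vector observations and use Fisher information. The route of \cite{eu,uaz} is the shortest earlier one that we know. We review it in Section II.

Our proof gives the decoder an additional observation $\bZ_s=s\bX+\bG$ of the source block $\bX$, where $\bG$ is white Gaussian noise. We show that the error covariance of any estimate based on $\bZ_s$ and on the messages of a set $S$ of encoders is at least
\[
(C_S+s^2I)^{-1},
\]
where $C_S$ is the precision matrix appearing in Oohama's bound. Setting $s=0$ gives the distortion constraint, and integrating over $s$ gives the rate constraints. The argument applies directly to a code of any block length.

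The ingredients have the following origins. Wang {\it et al.} \cite{wa} obtained sum rate bounds from a semidefinite comparison of estimation errors, and our inequality at $s=0$ is a form of that comparison. The identity between entropy and the integrated minimum mean square error (MMSE) is due to Guo {\it et al.} \cite{gsv}. It also appears among the tools of Xu and Wang \cite{xw} for the vector CEO problem. The idea of proving an entropy inequality by integrating an MMSE inequality is that of Verd\'u and Guo \cite{vg}. We parametrize a code by conditional mean square errors as in \cite{wa,eu}. Our contribution is the observation that one elementary inequality, with the parameter $s$ included, gives the entire outer bound.

The converse is proved from first principles, including the identity of \cite{gsv}. For achievability we quote the Berger--Tung theorem, as \cite{oh} does. The proof of the main theorem consists of Sections IV-A and IV-B and the two appendixes. Sections III-B and IV-C add the matching conditions and are not needed for it.

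\section{Problem Statement and Previous Results}

\subsection{Formal Statement of Problem}

Logarithms are natural. Put $\Lambda=\{1,\dots,L\}$ and $S^c=\Lambda\setminus S$. Let $X=X^K$ be a zero mean Gaussian vector with covariance matrix $\Sigma_X\succ0$. Let $A$ be any $L\times K$ matrix, with rows $a_l$, and let
\[
Y_l=a_lX+N_l,\qquad l\in\Lambda .
\]
The $N_l$ are zero mean Gaussian variables with variances $\sigma_l^2>0$, independent of each other and of $X$.

We write $n$ independent copies of $X$ as the columns of a $K\times n$ matrix $\bX$. The corresponding copies of $Y_l$ and $N_l$ form row vectors $\bY_l$ and $\bN_l$. Encoder $l$ sends $W_l=\varphi_l(\bY_l)\in\{1,\dots,M_l\}$, at rate $R_l^{(n)}=\frac1n\log M_l$. The decoder forms $\hat\bX=\psi(W_\Lambda)$, where $W_S=(W_l)_{l\in S}$. For random matrices with $n$ columns, set
\[
\langle \bU,\bU'\rangle=\tfrac1n\E[\bU\bU'^{\T}].
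\]
The error covariance matrix of the code is $\Sigma^{(n)}=\langle\bX-\hat\bX,\bX-\hat\bX\rangle$.

Fix a $K\times K$ covariance matrix $\Sigma_d$. A rate vector $R=(R_1,\dots,R_L)$ is {\it $\Sigma_d$-admissible} if some sequence of codes satisfies
\[
\limsup_{n\to\infty}R_l^{(n)}\le R_l\quad(l\in\Lambda),\qquad
\limsup_{n\to\infty}\Sigma^{(n)}\preceq\Sigma_d .
\]
The last condition means that $\{\Sigma^{(n)}\}$ is bounded and that each of its limit points is $\preceq\Sigma_d$. The set of such vectors is denoted by $\cR(\Sigma_d)$.

For an invertible matrix $\Gamma$, the {\it vector} and {\it sum} distortion criteria require instead that the limit points lie in
\begin{align*}
\cD(\Gamma,D^K)&=\{\Sigma\succeq0:[\Gamma\Sigma\Gamma^\T]_{kk}\le D_k\text{ for all }k\},\\
\cD(\Gamma,D)&=\{\Sigma\succeq0:\tr[\Gamma\Sigma\Gamma^\T]\le D\},
\end{align*}
respectively. For either set $\cD$, we denote the resulting region by $\cR(\cD)$.

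\subsection{Inner Bounds and Previous Results}

Let $\mathcal G(\Sigma_d)$ be the set of random vectors $U=(U_1,\dots,U_L)$, jointly Gaussian with $(X,Y_\Lambda)$, such that
\begin{equation}\label{markov}
U\to Y_\Lambda\to X,\qquad U_S\to Y_S\to X\to Y_{S^c}\to U_{S^c}\quad(S\subseteq\Lambda),
\end{equation}
and such that some linear estimate of $X$ from $U$ has error covariance $\preceq\Sigma_d$. Set
\[
\hat\cR^{\rm(in)}(\Sigma_d)=\conv\bigcup_{U\in\mathcal G(\Sigma_d)}
\Big\{R:\sum_{l\in S}R_l\ge I(U_S;Y_S|U_{S^c})\text{ for all }S\subseteq\Lambda\Big\}.
\]
The classical coding theorem, for Gaussian test channels, reads as follows.

\begin{Th}[Berger \cite{bt} and Tung \cite{syt}]\label{th:bt}
$\hat\cR^{\rm(in)}(\Sigma_d)\subseteq\cR(\Sigma_d)$.
\end{Th}

On the converse side, the route of \cite{eu,uaz} has five steps:
\begin{enumerate}
\item a single-letter outer bound with auxiliary random variables, taken from Wagner and Anantharam \cite{wg} or from Courtade and Weissman \cite{cw};
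\item the lower bound of differential entropy by the determinant of the Fisher information matrix \cite{dct};
\item an identity expressing that matrix through MMSE matrices;
\item the Cram\'er--Rao inequality;
\item a convexity argument that removes the time sharing variable.
\end{enumerate}
In our proof steps 1 and 5 disappear. Lemma \ref{lm:main} below does the work of steps 3 and 4, and the integral of the same lemma makes step 2 unnecessary.

\section{Main Results}

\subsection{Inner and Outer Bounds of the Rate Distortion Region}

For $r\in[0,\infty)^L$ and $S\subseteq\Lambda$, define
\[
C_S(r)=\Sigma_X^{-1}+\sum_{l\in S}\frac{1-\e^{-2r_l}}{\sigma_l^2}\,a_l^\T a_l,\qquad C(r)=C_\Lambda(r).
\]
With $\log^+x=\max\{\log x,0\}$, set
\[
J_S(r)=\frac12\log\frac{|C(r)|\prod_{l\in S}\e^{2r_l}}{|C_{S^c}(r)|},\qquad
\underline J_S(\theta,r)=\frac12\log^+\frac{\prod_{l\in S}\e^{2r_l}}{\theta\,|C_{S^c}(r)|}.
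\]
Let $\cR^{\rm(in)}(r)$ be the set of $R$ with $\sum_{l\in S}R_l\ge J_S(r)$ for all $S$. Let $\cR^{\rm(out)}(\theta,r)$ be the set of $R$ with $\sum_{l\in S}R_l\ge\underline J_S(\theta,r)$ for all $S$. Put $\mathcal A(\Sigma_d)=\{r\ge0:C(r)^{-1}\preceq\Sigma_d\}$ and
\[
\cR^{\rm(in)}(\Sigma_d)=\conv\bigcup_{r\in\mathcal A(\Sigma_d)}\cR^{\rm(in)}(r),\qquad
\cR^{\rm(out)}(\Sigma_d)=\bigcup_{r\in\mathcal A(\Sigma_d)}\cR^{\rm(out)}(|\Sigma_d|,r).
\]
The main theorem is the following.

\begin{Th}[Oohama {\cite[Theorem 3]{oh}}]\label{th:main}
For every $\Sigma_d$, and in particular whenever $\Sigma_d\succ\Sigma_{X|Y}$,
\[
\cR^{\rm(in)}(\Sigma_d)=\hat\cR^{\rm(in)}(\Sigma_d)\subseteq\cR(\Sigma_d)\subseteq\cR^{\rm(out)}(\Sigma_d).
\]
\end{Th}

For $\cD=\cD(\Gamma,D^K)$ or $\cD(\Gamma,D)$, let $\cR^{\rm(out)}(\cD)$ be the union of $\cR^{\rm(out)}(\Sigma_d)$ over $\Sigma_d\in\cD$. Let $\cR^{\rm(in)}(\cD)$ and $\hat\cR^{\rm(in)}(\cD)$ be the convex hulls of the corresponding unions.

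\begin{co}[{\cite[Corollary 1]{oh}}]\label{co:main}
$\cR^{\rm(in)}(\cD)=\hat\cR^{\rm(in)}(\cD)\subseteq\cR(\cD)\subseteq\cR^{\rm(out)}(\cD)$.
\end{co}

\subsection{Matching Condition Analysis}

We now take the sum distortion criterion. Replacing $X$ by $\Gamma X$ and $A$ by $A\Gamma^{-1}$ preserves all the regions, so we assume $\Gamma=I$ and $\cD=\cD(I,D)$. Let $\mathcal B=\{r\ge0:\tr C(r)^{-1}\le D\}$. For $r\in\mathcal B$, put
\[
\theta(r)=\max\{|\Sigma|:\Sigma\succeq C(r)^{-1},\ \tr\Sigma\le D\}.
\]
Since $\underline J_S$ is nonincreasing in $\theta$, we have $\cR^{\rm(out)}(\cD)=\bigcup_{r\in\mathcal B}\cR^{\rm(out)}(\theta(r),r)$.

\begin{Th}[{\cite[Theorem 4]{oh}}]\label{th:wf}
Let $x_1,\dots,x_K$ be the eigenvalues of $C(r)^{-1}$, and let $\xi\ge\min_kx_k$ solve $\sum_k\max\{x_k,\xi\}=D$. Then $\theta(r)=\prod_k\max\{x_k,\xi\}$.
\end{Th}

Let $C^*=\Sigma_{X|Y}^{-1}=\Sigma_X^{-1}+\sum_l\sigma_l^{-2}a_l^\T a_l$, and let $1/\beta$ be its largest eigenvalue. For $a_l\ne0$, put $v_l=a_l^\T/\|a_l\|$ and $\tau_l=\sigma_l^2/\|a_l\|^2$. Write $C^*v_l=\chi_lv_l+c_l$ with $c_l\perp v_l$, and set
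\[
\Upsilon_l=\frac{1+\beta^2\|c_l\|^2}{\chi_l-\beta\|c_l\|^2},\qquad
\Upsilon_l'=\frac\beta2\Big(\sqrt{1+4\tau_l/\beta}-1\Big).
\]
The denominator is positive, because $\chi_l^2+\|c_l\|^2=\|C^*v_l\|^2\le\chi_l/\beta$. Also $\Upsilon_l\ge1/\chi_l\ge\beta$.

\begin{Th}\label{th:match}
If
\[
\tr\Sigma_{X|Y}<D\le K\beta+\min_{l:\,a_l\ne0}\max\{\Upsilon_l,\Upsilon_l'\},
\]
then $\cR^{\rm(in)}(\cD)=\cR(\cD)=\cR^{\rm(out)}(\cD)$. In particular, this holds if $\tr\Sigma_{X|Y}<D\le(K+1)\beta$.
\end{Th}

Our $\Upsilon_l$ is the coordinate-free form of the quantity of the same name in \cite{oh}. Keeping only $\Upsilon_l$ gives \cite[Theorem 5]{oh}, and keeping only $\Upsilon_l'$ gives \cite[Theorem 6]{oh}.

\section{Proofs of the Results}

Dividing $Y_l$ by $\sigma_l$ changes none of the regions, so we assume $\sigma_l=1$ from now on.

\subsection{Derivation of the Outer Bound}

We use the maximum entropy property of the Gaussian law in the following form. If $\bU$ has $n$ columns and $\tilde\bU$ is a function of $B$, then
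\begin{equation}\label{maxent}
h(\bU|B)\le\frac n2\log\big|2\pi\e\,\langle\bU-\tilde\bU,\bU-\tilde\bU\rangle\big| .
\end{equation}

Fix a code. Define $\bV_l$ and $r_l=r_l^{(n)}$ by
\begin{equation}\label{defr}
\bV_l=\E[\bN_l|\bX,W_l],\qquad \e^{-2r_l}=\tfrac1n\E\|\bN_l-\bV_l\|^2 .
\end{equation}
The last quantity is at most $1$. It is positive because $\bN_l$ has a conditional density given $(\bX,W_l)$. Thus $0\le r_l<\infty$, and (\ref{maxent}) gives
\begin{equation}\label{rl}
nR_l^{(n)}\ge H(W_l|\bX)=h(\bN_l)-h(\bN_l|\bX,W_l)\ge nr_l .
\end{equation}

Let $\bG$ be a $K\times n$ matrix of independent standard Gaussian variables, independent of everything else. Put
\[
\bZ_s=s\bX+\bG,\qquad s\ge0 .
\]
We need two lemmas, which are proved in Appendixes A and B.

\begin{lm}\label{lm:main}
For any $S\subseteq\Lambda$, any $s\ge0$, and any square integrable function $\tilde\bX$ of $(W_S,\bZ_s)$,
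\[
\langle\bX-\tilde\bX,\bX-\tilde\bX\rangle\succeq\big(C_S(r)+s^2I\big)^{-1}.
\]
\end{lm}

\begin{lm}[Guo {\it et al.} \cite{gsv}]\label{lm:immse}
With $\|\cdot\|$ the Euclidean norm on $\mathbb R^{Kn}$,
\[
h(\bZ_s|W_S)-h(\bG)=\int_0^s u\,\E\big\|\bX-\E[\bX|W_S,\bZ_u]\big\|^2\,du .
\]
\end{lm}

{\it Proof of $\cR(\Sigma_d)\subseteq\cR^{\rm(out)}(\Sigma_d)$:}
Lemma \ref{lm:main} with $S=\Lambda$ and $s=0$ gives
\begin{equation}\label{dist}
C(r)^{-1}\preceq\Sigma^{(n)}.
\end{equation}
Now fix $S$. The messages are independent given $\bX$, and $\bZ_s\to\bX\to W_\Lambda$ is a Markov chain. By data processing and (\ref{rl}),
\begin{align}
n\sum_{l\in S}R_l^{(n)}\ge H(W_S|W_{S^c})
&=I(\bX;W_S|W_{S^c})+\sum_{l\in S}H(W_l|\bX)\nonumber\\
&\ge h(\bZ_s|W_{S^c})-h(\bZ_s|W_\Lambda)+n\sum_{l\in S}r_l .\label{chain}
\end{align}
Inserting the trace of Lemma \ref{lm:main} into Lemma \ref{lm:immse}, we get
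\[
h(\bZ_s|W_{S^c})-h(\bG)\ge n\int_0^su\,\tr\big(C_{S^c}(r)+u^2I\big)^{-1}du
=\frac n2\log\big|I+s^2C_{S^c}(r)^{-1}\big| .
\]
Applying (\ref{maxent}) with the estimate $s\hat\bX$ of $\bZ_s$, we get
\[
h(\bZ_s|W_\Lambda)-h(\bG)\le\frac n2\log\big|I+s^2\Sigma^{(n)}\big| .
\]
Substitute both bounds into (\ref{chain}) and let $s\to\infty$. Since rates are nonnegative, the result is
\begin{equation}\label{rate}
\sum_{l\in S}R_l^{(n)}\ge\underline J_S\big(|\Sigma^{(n)}|,r\big).
\end{equation}

Finally, let $R\in\cR(\Sigma_d)$ and take a sequence of codes for it. The matrices $\Sigma^{(n)}$ are bounded, and so are the vectors $r^{(n)}$, by (\ref{rl}). Along a subsequence they converge to some $\Sigma\preceq\Sigma_d$ and some $r$. By (\ref{dist}), $C(r)^{-1}\preceq\Sigma$, so $\Sigma\succ0$ and $r\in\mathcal A(\Sigma_d)$. By (\ref{rate}),
\[
\sum_{l\in S}R_l\ge\underline J_S(|\Sigma|,r)\ge\underline J_S(|\Sigma_d|,r)\qquad\text{for all }S .
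\]
Hence $R\in\cR^{\rm(out)}(\Sigma_d)$. \hfill\IEEEQED

\subsection{Derivation of the Inner Bound}

By Theorem \ref{th:bt}, only the equality of the two inner regions remains to be shown.

{\it Proof of $\cR^{\rm(in)}(\Sigma_d)=\hat\cR^{\rm(in)}(\Sigma_d)$:}
For $r\ge0$, define $U(r)$ as follows. If $r_l=0$, let $U_l=0$. Otherwise let $U_l=Y_l+Q_l$, where the $Q_l$ are zero mean Gaussian with variances $1/(\e^{2r_l}-1)$, independent of each other and of $(X,Y_\Lambda)$. This vector satisfies (\ref{markov}).

For $r_l>0$, the variable $U_l$ is $a_lX$ plus noise of variance $1/(1-\e^{-2r_l})$. Hence $\operatorname{Cov}(X|U_S)=C_S(r)^{-1}$ and $I(Y_l;U_l|X)=r_l$. It follows that $U(r)\in\mathcal G(\Sigma_d)$ exactly when $r\in\mathcal A(\Sigma_d)$, and that
\begin{equation}\label{JS}
I(U_S;Y_S|U_{S^c})=I(X;U_S|U_{S^c})+\sum_{l\in S}I(Y_l;U_l|X)=J_S(r).
\end{equation}

Conversely, let $U\in\mathcal G(\Sigma_d)$, which we may take to be centered. Write $U_l=\gamma_lY_l+Q_l$ with $Q_l$ independent of $Y_l$. By (\ref{markov}) with $S=\{l\}$, the variable $Q_l$ is independent of $(X,Y_\Lambda,U_{S^c})$, and so also of the other $Q_j$. There are three cases.
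\begin{itemize}
\item If $\gamma_l=0$, then $U_l$ is independent of all the other variables and may be replaced by $0$.
\item If $\gamma_l\ne0$ and $Q_l=0$, then $I(U_l;Y_l|U_{S^c})=\infty$, and $U$ contributes no rate vector.
\item Otherwise we may rescale $U_l$ so that $\gamma_l=1$.
\end{itemize}
Thus every $U$ that contributes a rate vector is equivalent to some $U(r)$. This completes the proof of Theorem \ref{th:main}. \hfill\IEEEQED

{\it Proof of Corollary \ref{co:main}:}
The equality and the first inclusion follow from Theorem \ref{th:main} and time sharing. If $R\in\cR(\cD)$, the limit $\Sigma$ at the end of Section IV-A belongs to $\cD$, and we showed there that $R\in\cR^{\rm(out)}(\Sigma)$. \hfill\IEEEQED

\subsection{Proofs of the Results on Matching Conditions}

{\it Proof of Theorem \ref{th:wf}:}
For any $\xi>0$, let
\[
g_\xi(x)=\max_{y\ge x}\,(\log y-y/\xi).
\]
The maximum is attained at $y=\max\{x,\xi\}$, and $g_\xi$ has the continuous derivative $-(1/\xi-1/x)^+$. In an eigenbasis of $C(r)^{-1}$, the diagonal entries of a feasible $\Sigma$ satisfy $y_k\ge x_k$ and $\sum_ky_k\le D$. Hadamard's inequality therefore gives
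\begin{equation}\label{dual}
\log\theta(r)\le D/\xi+\tr g_\xi\big(C(r)^{-1}\big).
\end{equation}
When $\xi$ is the level specified in the theorem, the diagonal matrix with entries $\max\{x_k,\xi\}$ is feasible and attains this bound. \hfill\IEEEQED

{\it Proof of Theorem \ref{th:match}:}
We follow the plan of \cite{oh}. We first show that $\e^{-2r_l}\theta(r)$ is nonincreasing in $r_l$ on $\mathcal B$, which is Oohama's MD condition, and then deduce that the bounds match.

{\it Step 1.} Since $\theta$ is continuous, it suffices to show that the upper right derivative of $\log\theta$ in $r_l$ is at most $2$. Fix $r\in\mathcal B$, and put
\[
x=\max_kx_k,\qquad \kappa=1/\beta-1/x,\qquad b=\e^{-r_l}a_l^\T .
\]
As $C(r)\preceq C^*$, all the $x_k$ and the level $\xi$ are at least $\beta$. Hence $\kappa\ge0$ and $x-\beta\le D-K\beta$.

Keep $\xi$ fixed at its value for $r$. Then (\ref{dual}) holds throughout $\mathcal B$, with equality at $r$. Since $\partial C/\partial r_l=2bb^\T$, the upper right derivative is at most
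\[
2\sum_k(1/\xi-1/x_k)^+x_k^2\,(u_k^\T b)^2\le2x^2\kappa\|b\|^2,
\]
where the $u_k$ are orthonormal eigenvectors of $C(r)^{-1}$. We must show $x^2\kappa\|b\|^2\le1$, and we may assume $\kappa>0$ and $a_l\ne0$. By hypothesis, $x-\beta\le\Upsilon_l'$ or $x-\beta\le\Upsilon_l$.

In the first case, $x^2\kappa=x(x-\beta)/\beta\le\tau_l\le1/\|b\|^2$.

In the second case, $C(r)+bb^\T\preceq C^*$ gives $bb^\T\preceq C^*-I/x\preceq\kappa I$. Testing with the vector $v_l-c_l/\kappa$ gives
\[
\|b\|^2\le\chi_l-1/x-\|c_l\|^2/\kappa .
\]
Multiplying by $x^2\kappa$ and rearranging, we get
\[
x^2\kappa\|b\|^2\le1+\frac x\beta\Big[(x-\beta)\big(\chi_l-\beta\|c_l\|^2\big)-\big(1+\beta^2\|c_l\|^2\big)\Big]\le1 .
\]

{\it Step 2.} If $D\ge\tr\Sigma_X$, all three regions are the nonnegative orthant. So assume $D<\tr\Sigma_X$.

The set $\bigcup_{r\in\mathcal B}\cR^{\rm(in)}(r)$ is closed, because $r_l\le J_{\{l\}}(r)\le R_l$. It lies in the nonnegative orthant and is stable under increasing coordinates. By Carath\'eodory's theorem its convex hull $\cR^{\rm(in)}(\cD)$ is therefore closed too. Given $r\in\mathcal B$, $R\in\cR^{\rm(out)}(\theta(r),r)$ and $\mu\in[0,\infty)^L$, it thus suffices to find $R'\in\cR^{\rm(in)}(\cD)$ with $\mu\cdot R'\le\mu\cdot R$.

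Relabel so that $\mu_1\ge\dots\ge\mu_L\ge\mu_{L+1}=0$, and put $[k]=\{1,\dots,k\}$. Then
\[
\mu\cdot R\ge F(r):=\sum_{k=1}^L(\mu_k-\mu_{k+1})\,\underline J_{[k]}(\theta(r),r).
\]
Lower $r_1$ to $0$, then $r_2$, and so on, and stop as soon as $\tr C(r)^{-1}=D$. While $r_j$ is being lowered, the terms with $k\ge j$ do not increase, by Step 1. The terms with $k<j$ vanish, because $r_1=\dots=r_{j-1}=0$ and $\theta(r)|C(r)|\ge1$. So $F$ does not increase.

At the final point $\theta(r)=|C(r)|^{-1}$, so $\underline J_{[k]}(\theta(r),r)=J_{[k]}(r)$. Take $U=U(r)$ and $R_l'=I(Y_l;U_l|U_{l+1},\dots,U_L)$. By (\ref{JS}) and the chain rule,
\[
J_S(r)=\sum_{l\in S}I(Y_l;U_l|U_{S^c},U_{l+1},\dots,U_L)\le\sum_{l\in S}R_l',
\]
with equality for $S=[k]$. Hence $R'\in\cR^{\rm(in)}(r)$ and $\mu\cdot R'=F(r)\le\mu\cdot R$. \hfill\IEEEQED

\section{Conclusion}

We have derived Oohama's outer bound from one estimation inequality for a decoder with an auxiliary Gaussian observation of the source. We have also identified the explicit inner bound with the Gaussian Berger--Tung region and recovered the matching conditions for the sum distortion criterion. The change of variables in \cite[Proposition 1]{oh}, which carries these results to the direct multiterminal problem, applies without modification.

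\appendices

\section{Proof of Lemma \ref{lm:main}}

Put $\Delta=\bX-\tilde\bX$ and
\[
\bT=\Sigma_X^{-1}\bX-\sum_{l\in S}a_l^\T\bN_l-s\bG .
\]
For $l\in S$ we have $\langle\bT,\bY_l\rangle=a_l^\T-a_l^\T=0$, and also $\langle\bT,\bZ_s\rangle=sI-sI=0$. These matrices are jointly Gaussian with independent, identically distributed columns. So $\bT$ is independent of $(\bY_S,\bZ_s)$, and hence of $\tilde\bX$. Therefore
\[
\langle\Delta,\bT\rangle=\langle\bX,\bT\rangle=I .
\]

Since $\Delta$ is a function of $(\bX,W_S,\bG)$, this identity remains true when $\bT$ is replaced by
\[
\bar\bT=\E[\bT|\bX,W_S,\bG]=\Sigma_X^{-1}\bX-\sum_{l\in S}a_l^\T\bV_l-s\bG .
\]
The last equality holds because the pairs $(\bN_l,W_l)$ and $\bG$ are independent given $\bX$. For the same reason, and because $\E[\bV_l|\bX]=0$, the summands of $\bar\bT$ are mutually orthogonal. By (\ref{defr}) and the Pythagorean identity, $\langle\bV_l,\bV_l\rangle=1-\e^{-2r_l}$. Thus
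\[
P:=\langle\bar\bT,\bar\bT\rangle=C_S(r)+s^2I ,
\]
and
\[
0\preceq\langle\Delta-P^{-1}\bar\bT,\ \Delta-P^{-1}\bar\bT\rangle=\langle\Delta,\Delta\rangle-P^{-1}.
\]
\hfill\IEEEQED

The matrix $-\bar\bT$ is the score of the posterior law of $\bX$, so the lemma can be read as a Bayesian Cram\'er--Rao inequality. The proof does not use this fact and needs no regularity of the encoders.

\section{Proof of Lemma \ref{lm:immse}}

Condition on a value of $W_S$. Then $\bX$ is a square integrable vector in $\mathbb R^{Kn}$, independent of $\bG$. We work under this conditional law and average at the end.

Let $\phi$ be the density of $\bG$. The density $p_u(z)=\E\,\phi(z-u\bX)$ of $\bZ_u$ is positive. It is continuously differentiable in $(u,z)$, because $\phi$ has a bounded gradient. From $\nabla\phi(z)=-z\phi(z)$ and Bayes' formula,
\[
-\frac{d}{du}\log p_u(u\bX+\bG)=\bX\cdot\E[\bG|\bZ_u]-\E[\bX\cdot\bG|\bZ_u].
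\]
The right side has $L^1$ norm at most $2(Kn\,\E\|\bX\|^2)^{1/2}$, uniformly in $u$. Since $\E[\bX\cdot\bG]=0$ and
\[
\E[\bG|\bZ_u]=\bG+u\big(\bX-\E[\bX|\bZ_u]\big),
\]
its expectation is $u\,\E\|\bX-\E[\bX|\bZ_u]\|^2$. Integrating over $0\le u\le s$ and applying Fubini's theorem gives the lemma. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{oh} Y. Oohama, ``Distributed source coding of correlated Gaussian sources,'' arXiv:1007.4418, 2010.

\bibitem{sw} D. Slepian and J. K. Wolf, ``Noiseless coding of correlated information sources,'' {\it IEEE Trans. Inf. Theory}, vol. 19, no. 4, 1973.

\bibitem{bt} T. Berger, ``Multiterminal source coding,'' in {\it The Information Theory Approach to Communications}, CISM Courses and Lectures, vol. 229, Springer, 1978.

\bibitem{syt} S.-Y. Tung, ``Multiterminal source coding,'' Ph.D. dissertation, Cornell University, 1978.

\bibitem{vb} H. Viswanathan and T. Berger, ``The quadratic Gaussian CEO problem,'' {\it IEEE Trans. Inf. Theory}, vol. 43, no. 5, 1997.

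\bibitem{oh4} Y. Oohama, ``Rate-distortion theory for Gaussian multiterminal source coding systems with several side informations at the decoder,'' {\it IEEE Trans. Inf. Theory}, vol. 51, no. 7, 2005.

\bibitem{ptr} V. Prabhakaran, D. Tse, and K. Ramchandran, ``Rate region of the quadratic Gaussian CEO problem,'' in {\it Proc. IEEE Int. Symp. Inf. Theory}, 2004.

\bibitem{wc} J. Wang and J. Chen, ``Vector Gaussian multiterminal source coding,'' {\it IEEE Trans. Inf. Theory}, vol. 60, no. 9, pp. 5533--5552, 2014.

\bibitem{eu} E. Ekrem and S. Ulukus, ``An outer bound for the vector Gaussian CEO problem,'' {\it IEEE Trans. Inf. Theory}, vol. 60, no. 11, 2014; arXiv:1202.0536.

\bibitem{uaz} Y. U\u{g}ur, I. Estella Aguerri, and A. Zaidi, ``Vector Gaussian CEO problem under logarithmic loss and applications,'' {\it IEEE Trans. Inf. Theory}, vol. 66, 2020; arXiv:1811.03933. Short version: arXiv:1902.09537.

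\bibitem{wa} J. Wang, J. Chen, and X. Wu, ``On the sum rate of Gaussian multiterminal source coding: New proofs and results,'' {\it IEEE Trans. Inf. Theory}, vol. 56, no. 8, pp. 3946--3960, 2010.

\bibitem{gsv} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' {\it IEEE Trans. Inf. Theory}, vol. 51, no. 4, 2005.

\bibitem{xw} Y. Xu and Q. Wang, ``Rate region of the vector Gaussian CEO problem with the trace distortion constraint,'' arXiv:1401.6258, 2014.

\bibitem{vg} S. Verd\'u and D. Guo, ``A simple proof of the entropy-power inequality,'' {\it IEEE Trans. Inf. Theory}, vol. 52, no. 5, pp. 2165--2166, 2006.

\bibitem{wg} A. B. Wagner and V. Anantharam, ``An improved outer bound for multiterminal source coding,'' {\it IEEE Trans. Inf. Theory}, vol. 54, no. 5, 2008.

\bibitem{cw} T. A. Courtade and T. Weissman, ``Multiterminal source coding under logarithmic loss,'' {\it IEEE Trans. Inf. Theory}, vol. 60, no. 1, 2014.

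\bibitem{dct} A. Dembo, T. M. Cover, and J. A. Thomas, ``Information theoretic inequalities,'' {\it IEEE Trans. Inf. Theory}, vol. 37, no. 6, 1991.

\end{thebibliography}

\end{document}
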